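\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}{\partial_\sigma}
\newcommand{\px}{\partial_x}

\begin{document}
\title{Local Asymptotic Mixed Normality and Efficient Estimation for Diffusions under General Nonsynchronous Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
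\maketitle

\noindent{\bf Abstract.}
We study a $d$-dimensional diffusion whose coordinates are observed at different times in a fixed interval. Efficient estimation is known for $d=2$ under conditions that limit clustering and differences in sampling frequency. We remove these conditions. For every $d$ and every sampling scheme with vanishing mesh and convergent, nondegenerate information, we prove local asymptotic mixed normality and construct an efficient estimator. For strongly unbalanced schemes we use a generic rank condition on the diffusion coefficient, and we show that it cannot be omitted. The information is given by a variational formula. We characterize the schemes for which it equals the information found by Ogihara and Yoshida.

\section{Introduction}

Let $W$ be a $d$-dimensional standard Wiener process on a filtered probability space $(\Omega,\cF,(\cF_t),P)$, and let $Y$ solve
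\[
dY_t=\mu(t,Y_t,\sigma)\,dt+b(t,Y_t,\sigma)\,dW_t,\qquad t\in[0,T].
\]
The parameter $\sigma$ lies in a bounded open set $\Lambda\subset\R^p$, and the $\cF_0$-measurable variable $Y_0$ does not depend on it. The coordinate $Y^k$ is observed on a finite set $\Pi^k_n\subset[0,T]$ that contains $0$ and $T$. We wish to estimate the true value $\sigma_*$ as the mesh tends to zero.

For synchronous data, efficient estimators go back to Dohnal \cite{doh} and Genon-Catalot and Jacod \cite{gj}, and Gobet \cite{gob} proved local asymptotic mixed normality (LAMN) in any dimension. Nonsynchronous data were first treated nonparametrically, by Malliavin and Mancino \cite{mm} and Hayashi and Yoshida \cite{hy}. For $d=2$, Ogihara and Yoshida \cite{oy} constructed a quasi-likelihood. Their main theorem gives $b_n^{1/2}(\hat\sigma_n-\sigma_*)\to(\Gamma^0)^{-1/2}\mathcal N$ stably, where $b_n$ is the order of the number of observations and $\mathcal N$ is standard normal. Ogihara \cite{o15} then proved LAMN with the same matrix $\Gamma^0$. Later papers treat noise \cite{o18}, long time horizons \cite{o23} and L\'evy processes \cite{ou}.

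Both \cite{oy} and \cite{o15} restrict the sampling scheme. For equidistant times, Condition [A4] of \cite{oy} requires the slower coordinate to be observed much more often than $\sqrt{b_n}$ times. The condition in \cite{o15} is stronger, and it also excludes bursts of observations.

In this paper we drop these restrictions and allow any $d$. Theorem \ref{main} gives LAMN and an efficient estimator. Its information $\Gamma$ can be strictly smaller than $\Gamma^0$, because the unobserved part of the path enters the volatility and can imitate a change of the parameter. Theorem \ref{iff} gives a necessary and sufficient condition on the scheme for $\Gamma=\Gamma^0$ to hold in all models. This condition is strictly weaker than [A4] of \cite{oy}. One might hope that a vanishing mesh alone always gives LAMN. Example \ref{counter} disproves this.

Our estimator is new and is not the maximizer of the quasi-likelihood of \cite{oy}. We do not extend the results of \cite{oy} on moments, Bayes type estimators or non-Markovian regressors. To avoid localization, we assume global bounds on the coefficients.

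Several ideas are borrowed. Scores are represented by Malliavin calculus as in \cite{gob}. We enclose the experiment between two block experiments, as in Gloter and Jacod \cite{gloj}, Gloter and Gobet \cite{gg} and Fukasawa and Ogihara \cite{fo}. The principle that an observable score survives a loss of data is due to Le Cam and Yang \cite{ly}. The bias correction is of the type used by Jacod and Rosenbaum \cite{jr}. Lemma \ref{win} adapts the critical radius from the theory of Schr\"odinger operators \cite{shen}, and Lemma \ref{hardy} is a case of Muckenhoupt's inequality \cite{muck}.

Section 2 defines the information, and Section 3 constructs the estimator. The main theorem is in Section 4. Section 5 compares conditions on the observation times and gives examples. Section 6 contains the proofs.

\section{The information of a sampling scheme}

We write $\star$ for transposition, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and for length, and $X(I)$ for the increment of $X$ over an interval $I$. Let $\Lambda'$ be an open ball containing $\bar\Lambda$. Points of $\cZ=\R\times\R^d\times\Lambda'$ are written $z=(t,x,\sigma)$. Put $a=bb^\star$.

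\begin{description}
\item[{[A1]}] The coefficients $\mu,b$ are bounded $C^3$ functions on $\cZ$ with bounded derivatives, and $a$ is uniformly positive definite.
\end{description}

The sets $\Pi^k=\Pi^k_n$ are nonrandom (see Remark \ref{random} for random times). An \emph{observation interval} of $Y^k$ is a closed interval between consecutive points of $\Pi^k$. Let $r=r_n$ be the largest length of an observation interval, $\Pi=\bigcup_k\Pi^k$ and $N=N_n=\sum_k\#\Pi^k$. Let $b_n\to\infty$.

\begin{description}
\item[{[A2]}] $r_n\to0$, and $b_n^{-1}\sum_k\sum_{t\in\Pi^k}\delta_t$ converges weakly to a finite measure $\nu$.
\end{description}

Thus $T/r\le N=O(b_n)$. The measure $\nu$ may be singular and may have atoms. A \emph{continuity interval} is a closed subinterval of $[0,T]$ whose endpoints in $(0,T)$ are not atoms of $\nu$.

For an interval $A$, let $\cJ(A)$ be the set of pairs $(k,I)$ such that $I\subset A$ is an observation interval of $Y^k$. For a function $w$ with values in the symmetric $d\times d$ matrices, define a matrix indexed by $\cJ(A)$ by
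\[
S_A[w]_{(k,I),(l,J)}=\frac1{\sqrt{|I||J|}}\int_{I\cap J}w_{kl}(t)\,dt .
\]
Fix $z$, evaluate $a$ and its derivatives at $z$, and set
\[
F_A[w,w']=\tfrac12\tr\big(S_A[a]^{-1}S_A[w]S_A[a]^{-1}S_A[w']\big),\qquad F_A[w]=F_A[w,w].
\]
This is the Fisher information in the direction $w$ for the increments of a Brownian motion with covariance $a$. The matrix $S_A[w]$ is a compression of multiplication by $w$ on $L^2$. Hence $\|S_A[w]\|\le\sup\|w\|$, the spectrum of $S_A[a]$ lies between the extreme eigenvalues of $a$, and $F_A[w]$ is comparable to $|S_A[w]|^2$, uniformly in the scheme.

Let $\cH(A)$ be the space of $h\in H^1(A;\R^d)$ such that $h^k=0$ on $\Pi^k\cap A$ for every $k$. These are the perturbations of the path that leave the data unchanged. For $u\in\R^p$, put $w_h(t)=\ps a\,u+\px a\,h(t)$. Define symmetric matrices $\cI_n$ and $\cI_n^0$ by
\begin{equation}\label{var}
u^\star\cI_n(A,z)u=\inf_{h\in\cH(A)}\Big\{F_A[w_h]+\int_A\dot h^\star a^{-1}\dot h\,dt\Big\},\qquad u^\star\cI^0_n(A,z)u=F_A[\ps a\,u].
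\end{equation}
The matrix $\cI_n^0$, which corresponds to $h=0$, is the information of the quasi-likelihood of \cite{oy} with frozen coefficients.

We next measure how unbalanced a scheme is. Let $d_k(t)$ be the distance from $t$ to $\Pi^k$. For $t\in\Pi$ lying in an observation interval $I$ of $Y^k$, put
\[
\kappa_k(t)=d_k(t)\,\#\{s\in\Pi\cap I:\ d_k(s)\ge d_k(t)\}.
\]
We call $\kappa(t)=\max_k\kappa_k(t)$ the \emph{load} of $t$. Let $L(A,M)=\#\{t\in\Pi\cap A:\kappa(t)>M\}$ and $L_n(M)=L([0,T],M)$. The following two conditions single out special cases.

\begin{description}
\item[{[L0]}] $b_n^{-1}L_n(M)\to0$ for every $M>0$.
\item[{[L1]}] $\lim_{M\to\infty}\limsup_nb_n^{-1}L_n(M)=0$.
\end{description}

Let $\cE$ consist of the \emph{entries} $e=(k,l)$, $k\le l$, and the \emph{coordinates} $e=k$. Put $f_{(k,l)}=a_{kl}$ and $f_k(z)=x^k$. Let $\cO$ be the set of points near which every subfamily of the gradients $(\px f_e)_{e\in\cE}$ has constant rank. This set is open and dense in $\cZ$. We take $\cD=\cO$ in general. Under [L1] we may take $\cD=\cZ$ instead, and then the next condition is void.

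\begin{description}
\item[{[R]}] Almost surely, $(t,Y_t,\sigma_*)\in\cD$ for $\nu$-almost every $t$.
\item[{[A3]}] There is a bounded Borel function $\gamma$ on $[0,T]\times\cD$, continuous in its second argument, such that $b_n^{-1}\cI_n(A,z)\to\int_A\gamma(s,z)\nu(ds)$ for all $z\in\cD$ and all continuity intervals $A$.
\end{description}

The limiting information is
\[
\Gamma=\int_0^T\gamma\big(t,(t,Y_t,\sigma_*)\big)\,\nu(dt).
\]
Condition [A3] is the counterpart of [A3] in \cite{oy}. By the next result, it serves only to select a limit.

\begin{proposition}\label{subseq}
Assume {\rm[A1]}, $r_n\to0$ and $N_n=O(b_n)$.
\begin{enumerate}
\item Every subsequence has a further subsequence along which {\rm[A2]} and {\rm[A3]} hold.
\item If $a$ is real analytic and $\nu$ has no atoms, then {\rm[R]} holds for all $\sigma_*$ outside a closed Lebesgue null set.
\end{enumerate}
\end{proposition}

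\section{Construction of a quasi-score function}

The construction depends on a \emph{level} $j\in\mathbb N$. Let
\[
\cK_j=\{z\in\cO:\ |z|\le j,\ \operatorname{dist}(z,\R^{1+d+p}\setminus\cO)\ge1/j\},
\]
and let $K=K_j\ge4$ be an integer, to be fixed in Proposition \ref{gap}. Constants $C$ depend only on the model, that is, on $T,\Lambda,\mu,b$. Constants $C_K$ may also depend on $K$, and constants $C_j$ on $j$ and $K_j$. We always assume that $r\le1/C_j$ for a sufficiently large $C_j$.

\subsection{Windows and cells}

\begin{lemma}\label{win}
There are a partition of $[0,T]$ into closed intervals $B$, numbers $n_B$, and a Lipschitz function $\psi:[0,T]\to[0,1]$ with the following properties. The function $\psi$ vanishes at the interior partition points, and $\{\psi<1\}\cap B$ consists of at most two intervals adjacent to the ends of $B$. With $q_B=K+\int_B\dot\psi^2dt+\#\{t\in\Pi\cap B:\psi(t)<1\}$, we have
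\[
n_B\ge\#(\Pi\cap B)+K\sqrt N,\qquad n_B|B|\le C_K,\qquad\sum_Bn_B\le CN,\qquad\sum_Bq_B\le CN/K .
\]
\end{lemma}

We call the intervals $B$ \emph{windows} and the interior partition points \emph{cut points}. There are at most $C\sqrt N$ windows, and $|B|^{1/2}\le C_Kn_B^{-1/2}\le C_Kr^{1/4}$.

The \emph{grid} consists of $\Pi$ and the cut points. In each window, group the grid intervals into \emph{cells} $c$ of $K$ consecutive intervals, the last cell possibly having fewer. Then $|c|\le Kr$, and $B$ has at most $2n_B/K$ cells. The left endpoints of $B$ and $c$ are denoted by $t_B$ and $t_c$.

For an entry $e=(k,l)$, let $\one_e$ be the matrix with ones at $(k,l)$ and $(l,k)$ and zeros elsewhere. Put $s_{c,e}=|S_c[\one_e]|^2$. The matrices $S_c[\one_e]$ have disjoint supports, so for constant $w$,
\begin{equation}\label{diag}
C^{-1}\sum_es_{c,e}w_e^2\le F_c[w]\le C\sum_es_{c,e}w_e^2,\qquad\sum_{c\subset B}\sum_es_{c,e}\le Cn_B .
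\end{equation}
Call $e$ \emph{active} in $c$ if $s_{c,e}\ge1$. Let $\tilde F_c[w]$ be the minimum of $F_c$ over the constant matrices that agree with $w$ in the active entries. A minimizer is called a \emph{completion} of $w$.

Start from all cells of $B$. As long as some entry is active in at least one but fewer than $n_B/K^2$ of the remaining cells, delete those cells. Let $\cC_B$ be the resulting set. At most $d^2n_B/K^2$ cells have been deleted. Let $\cE_B$ consist of the entries active in some cell of $\cC_B$ and the coordinates observed in $B$. Call $(B,z)$ \emph{usable} if $z\in\cK_j$ or all coordinates are observed in $B$.

\subsection{The weights}

If $(B,z)$ is not usable, put $\cI_B(z)=0$. Otherwise define
\begin{equation}\label{neu}
u^\star\cI_B(z)u=\min_{h\in\cH(B)}\Big\{\sum_{c\in\cC_B}\tilde F_c[w_h(t_c)]+\int_B\dot h^\star a^{-1}\dot h\,dt\Big\}.
\end{equation}
Minimizers are linear between grid points, so this is a finite least squares problem. Let $h$ be a minimizer and $w_c$ a completion of $w_h(t_c)$. For $c\in\cC_B$ and an entry $e$, set
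\[
Q_c=\tfrac12S_c[a]^{-1}S_c[w_c]S_c[a]^{-1},\qquad m_{c,e}=\tr(Q_cS_c[\one_e]),\qquad\varphi=-a^{-1}\dot h .
\]
These quantities do not depend on the choices made and are linear in $u$. Also $m_{c,e}=F_c[w_c,\one_e]$, which vanishes unless $e$ is active in $c$. By the normal equations, there are numbers $\lambda_{k,t}$ such that, for every continuous $g:B\to\R^d$,
\begin{equation}\label{EL}
\sum_{c,e}m_{c,e}\,\px a_e\,g(t_c)+\sum_k\sum_{t\in\Pi^k\cap B}\lambda_{k,t}\,g^k(t)=\int_B\varphi^\star dg .
\end{equation}
In particular, $\varphi^k$ jumps only at cell endpoints and at points of $\Pi^k$. Put $m_e=\sum_cm_{c,e}$ for entries and $m_k=\sum_t\lambda_{k,t}$ for coordinates. In (\ref{EL}), take $g$ constant, and then take $g$ to be the minimizer for another value of $u$. This gives
\begin{equation}\label{bal}
\sum_{e\in\cE_B}m_e\,\px f_e(z)=0,\qquad\sum_{e\in\cE_B}m_e\,\ps f_e(z)=u^\star\cI_B(z).
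\end{equation}

For usable $(B,z)$ there are $\cE'\subset\cE_B$ and a $C^3$ map $G$ with the following properties. The gradients $\px f_e(z)$, $e\in\cE'$, are linearly independent, the derivatives of $G$ of orders one to three are bounded by $C_j$, and
\begin{equation}\label{chart}
f_e(z')=G_e(t',f_{\cE'}(z'),\sigma')\qquad(e\in\cE_B,\ |z'-z|\le1/C_j).
\end{equation}
Indeed, if all coordinates are observed in $B$, take $\cE'=\{1,\dots,d\}$ and $G=f$. Otherwise apply the constant rank theorem on a fixed finite cover of $\cK_j$, and extend each map by a cutoff.

\subsection{The estimator}

Let $\check Y^k_t$ be the last observation of $Y^k$ made at or before $t$. Given $\sigma_0\in\Lambda$, use the weights above with $z=z_B:=(t_B,\check Y_{t_B},\sigma_0)$. If $(B,z_B)$ is not usable, put $U_B=0$. Otherwise let $Z_c=(Y^k(I)/\sqrt{|I|})_{(k,I)\in\cJ(c)}$ and
\[
V_B=\sum_{c\in\cC_B}Z_c^\star Q_cZ_c+\sum_{k,t}\lambda_{k,t}Y^k_t,\qquad\Psi_B(y,\sigma)=\sum_{e\in\cE_B}m_eG_e(t_B,y,\sigma).
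\]
By (\ref{bal}) and (\ref{chart}),
\begin{equation}\label{crit}
\partial_y\Psi_B=0\quad\text{and}\quad\ps\Psi_B=u^\star\cI_B(z_B)\qquad\text{at }(y_B,\sigma_0),\quad y_B:=f_{\cE'}(z_B).
\end{equation}

We also need rough estimates $\hat y=(\hat y_e)_{e\in\cE'}$ and their Gaussian approximations $\zeta=(\zeta_e)$. Let $Y^0_t=b(z_B)(W_t-W_{t_B})$, and let $Z^0_c$ be formed from $Y^0$ in the same way as $Z_c$ from $Y$. For a coordinate $k$, put $\hat y_k=Y^k_t$ and $\zeta_k=Y^{0,k}_t$, where $t$ is the first point of $\Pi^k\cap B$. For an entry $e$, let $\hat y_e$ and $\zeta_e$ be the averages of
\[
s_{c,e}^{-1}Z_c^\star S_c[\one_e]Z_c\qquad\text{and}\qquad s_{c,e}^{-1}Z_c^{0\star}S_c[\one_e]Z^0_c-a_e(z_B)+\px a_e(z_B)Y^0_{t_c}
\]
over the cells of $\cC_B$ in which $e$ is active. The conditional covariance $\Sigma_B$ of $\zeta$ given $\cF_{t_B}$ is a known function of $z_B$. With $\mathcal L=\partial_t+\frac12\tr(a\,\px^2)$, define $U_B(\sigma)\in\R^p$ by
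\[
u^\star U_B(\sigma)=V_B-\Psi_B(\hat y,\sigma)-\sum_{c,e}m_{c,e}(t_c-t_B)\mathcal La_e(z_B)+\tfrac12\tr\big(\partial_y^2\Psi_B(y_B,\sigma_0)\Sigma_B\big).
\]
The quasi-score function and its information are
\[
U_n(\sigma_0,\sigma)=\sum_BU_B(\sigma),\qquad\Gamma_n(\sigma_0)=b_n^{-1}\sum_B\cI_B(z_B).
\]

Let $l_n=\lceil r^{-1/2}\rceil$. The pilot estimator $\check\sigma_n$ minimizes
\begin{equation}\label{pilot}
\max_{i\le l_n}\Big|\sum_{l\le i}\big(\check Y_{lT/l_n}-\check Y_{(l-1)T/l_n}\big)^{\otimes2}-\int_0^{iT/l_n}a(s,\check Y_s,\sigma)\,ds\Big|
\end{equation}
over $\Lambda\cap r^{1/4}\mathbb Z^p$. Finally, $\hat\sigma_n$ is a measurable minimizer of $|U_n(\check\sigma_n,\sigma)|$ over $|\sigma-\check\sigma_n|\le r^{1/5}$. The drift does not appear in these formulas.

\section{Asymptotic properties of the likelihood ratio and the estimator}

Let $P_{\sigma,n}$ be the law of the data. Let $\mathcal N$ be a standard normal vector independent of $\cF$, and write $\to^{s\text{-}\mathcal L}$ for stable convergence. For estimation we need identifiability.

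\begin{description}
\item[{[H]}] Almost surely, $\Gamma$ is positive definite and, for every $\sigma\in\bar\Lambda\setminus\{\sigma_*\}$, the functions $t\mapsto a(t,Y_t,\sigma)$ and $t\mapsto a(t,Y_t,\sigma_*)$ are different.
\end{description}

\begin{theorem}\label{main}
Assume {\rm[A1]--[A3]} and {\rm[R]}. There are constants $\bar C_1\le\bar C_2\le\cdots$, depending only on the model, such that the following holds for any levels $j_n\to\infty$ with $\bar C_{j_n}r_n^{1/5}\to0$.
\begin{enumerate}
\item Let $\Delta_n=b_n^{-1/2}U_n(\sigma_*,\sigma_*)$ and $\Gamma_n=\Gamma_n(\sigma_*)$. For every $u\in\R^p$,
\begin{equation}\label{laq}
\log\frac{dP_{\sigma_*+b_n^{-1/2}u,n}}{dP_{\sigma_*,n}}=u^\star\Delta_n-\frac12u^\star\Gamma_nu+o_p(1).
\end{equation}
Moreover, $\Gamma_n\to^p\Gamma$ and $\Delta_n\to^{s\text{-}\mathcal L}\Gamma^{1/2}\mathcal N$. In particular, LAMN holds if $\Gamma$ is almost surely positive definite.
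\item Under {\rm[H]}, we have $\Gamma_n(\check\sigma_n)\to^p\Gamma$ and
\[
b_n^{1/2}(\hat\sigma_n-\sigma_*)=\Gamma^{-1}\Delta_n+o_p(1)\to^{s\text{-}\mathcal L}\Gamma^{-1/2}\mathcal N .
\]
\end{enumerate}
\end{theorem}

Thus $\hat\sigma_n$ is regular and attains the bound in Jeganathan's convolution theorem \cite{jeg}. The levels $j_n$ do not depend on $\sigma_*$. We call such a sequence \emph{admissible}.

\section{Conditions on the observation times}

\begin{theorem}\label{iff}
Assume {\rm[A2]}.
\begin{enumerate}
\item Suppose {\rm[L0]} holds. Then, in every model satisfying {\rm[A1]}, we have $\cI_n(A,z)=\cI_n^0(A,z)+o(b_n)$ for all $z$ and all continuity intervals $A$. Hence $\Gamma$ equals the matrix $\Gamma^0$ obtained by using $\cI_n^0$ in {\rm[A3]}.
\item Suppose {\rm[L0]} fails. Consider the model with $p=1$, $\mu=0$ and $a=\exp(\sigma+\sum_k\arctan x^k)\,\mathrm{Id}$. Along a subsequence, {\rm[A3]} and {\rm[R]} hold, and $\Gamma<\Gamma^0=\nu([0,T])/2$ almost surely.
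\end{enumerate}
\end{theorem}

\begin{remark}\label{random}
If the times are random and independent of $(Y_0,W)$, the theorems apply conditionally on them. When the hypotheses hold in probability, one first passes to almost surely convergent subsequences.

This covers the schemes of \cite{oy} and \cite{o15}. Let $d=2$, and let $n(I)$ be the number of points of $\Pi$ in the interior of an observation interval $I$. In the notation of \cite[Section 3.2]{oy}, at least $n(I)$ of the sets $\theta_{3,k}$ contain $I$. Hence
\[
ML_n(M)\le\sum_{t\in\Pi}\kappa(t)\le\sum_I|I|\,n(I)^2\le2\bar\Phi_{3,3}.
\]
Their [A4] includes $b_n^{-1}\bar\Phi_{3,3}\to^p0$, so it implies [L0]. The sampling condition of \cite{o15} implies their [A4$'$], and hence their [A4]. Their [A3] gives the limit of $b_n^{-1}\cI_n^0$, and $\Gamma^0$ is their information matrix \cite[Propositions 2 and 10]{oy}.

Condition [L0] is strictly weaker. It holds, and their [A4] fails, if both coordinates are observed with step $1/n$ except for one gap of length $n^{-1/4}$ in $\Pi^2$. The example excluded in \cite[Section 2]{o15} has a burst of $n$ observations of $Y^1$ in $[0,T/n]$. It satisfies [L1] but not [L0].
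\end{remark}

\begin{example}
Let $d=3$, $T=1$ and $a=\operatorname{diag}(e^{\sigma+f(x^3)},e^{g(x^3)},1)$, where $f,g$ are smooth and bounded with bounded derivatives. Observe $Y^1,Y^2$ with step $1/n$ and $Y^3$ with step $1/n'$, where $n'$ divides $n$. Suppose that $n'\to\infty$, $n'/n\to0$ and $n'/\sqrt n\to\lambda\in[0,\infty]$, and take $b_n=n$. Then $\Gamma^0=1/2$.

Up to a total error $o(n)$, problem (\ref{var}) splits into the problems of minimizing
\[
\frac n2\int\{(1+f'h)^2+(g'h)^2\}\,dt+\int\dot h^2dt
\]
on intervals of length $1/n'$, with $h=0$ at both ends. The Euler equation is solved by a constant plus a hyperbolic cosine, which gives
\[
\Gamma=\frac12\int_0^1\Big\{1-\frac{f'^2}{f'^2+g'^2}\Big(1-\frac{\tanh q}{q}\Big)\Big\}(Y^3_t)\,dt,\qquad q=\frac{\sqrt{f'^2+g'^2}}{2\sqrt2\,\lambda}.
\]
The integrand is $1$ where $f'=0$. For $\lambda=\infty$ we have [L0] and $\Gamma=\Gamma^0$. For $\lambda>0$ we have [L1]. For $\lambda=0$, Condition [R] holds if the zero sets of $f'$ and $g'$ have null boundaries. Information then survives because the volatility of $Y^2$ reveals $Y^3$. If $\lambda=0$, $g=0$ and $f'$ has no zeros, then $\Gamma=0$, and estimation at rate $\sqrt n$ is impossible.
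\end{example}

\begin{example}\label{counter}
Condition [R] cannot be omitted from Theorem \ref{main}. Let $d=2$, $T=1$, $\mu=0$, $Y_0=0$ and $a=\operatorname{diag}(e^{\sigma+\sin^2(x^2)},1)$, where $x^2$ is the second coordinate. Let $n$ be a square and $b_n=n$. Observe both coordinates with step $n^{-1/2}$, and observe $Y^1$ also at the times $in^{-3/2}$, $i\le n$. Then [A1] and [A2] hold with $\nu=\delta_0$. We show that no expansion of the form (\ref{laq}) holds along any subsequence.

The data after time $n^{-1/2}$ contribute $O(n^{-1/2})$ to the Kullback--Leibler divergence between the local alternatives, so we may ignore them. Let $\beta_s=n^{1/4}Y^2_{s/\sqrt n}$, a standard Wiener process. Given $\beta$, the first $n$ normalized increments of $Y^1$ are independent and normal, with log-variances $\sigma_*+n^{-1/2}(u+\beta_{i/n}^2+o(1))$.

Take the reference measure under which these increments are i.i.d.\ $N(0,e^{\sigma_*})$ and independent of $\beta$. By Skorokhod's representation and Scheff\'e's lemma, their conditional density converges in $L^1$ to
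\[
\exp\Big\{2^{-1/2}\int_0^1(u+\beta_s^2)\,d\xi_s-\frac14\int_0^1(u+\beta_s^2)^2ds\Big\},
\]
where $\xi$ is a Wiener process independent of $\beta$. Integrate over $\beta$ given the observed value $\beta_1$. The limiting likelihood is
\[
e^{u\xi_1/\sqrt2-u^2/4}\int_0^\infty e^{-uv/2}\pi(dv),
\]
where the random measure $\pi$ is equivalent to the conditional law of $\int_0^1\beta_s^2ds$. The logarithm of the last integral is strictly convex and decreasing for $u\ge0$. It therefore cannot agree with a quadratic polynomial on the nonnegative integers, as (\ref{laq}) would require.
\end{example}

\section{Proofs}

\subsection{Proof of Lemma \ref{win} and three inequalities}

\begin{proof}[Proof of Lemma \ref{win}]
Let $\mathfrak m$ have density $N+|J|^{-1}$ on each interval $J$ between consecutive points of $\Pi$, and density $N$ after $T$. Cover $[0,T]$ by consecutive intervals $J_i$, starting at $0$, with $|J_i|\,\mathfrak m(J_i)=1$. Then $|J_i|\le N^{-1/2}$. The function
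\[
\rho(t)=\min_i\{|J_i|+\operatorname{dist}(t,J_i)\}
\]
is $1$-Lipschitz and at most $N^{-1/2}$ on $[0,T]$. Also $\int_0^T\rho^{-2}\le3\sum_i|J_i|^{-1}=3\sum_i\mathfrak m(J_i)\le CN$.

Let $s(t)=\int_0^t\rho^{-1}$, so that $s(T)\ge T\sqrt N\ge3K$. For $\theta\in[0,K)$, cut at the points where $s(t)\in(\theta+K\mathbb Z)\cap[K,s(T)-K]$. Let $\psi$ be the minimum of $1$ and the $s$-distance to the cut points. Then $\dot\psi^2\le\rho^{-2}1_{\{\psi<1\}}$. For each $t$, the proportion of $\theta$ with $\psi(t)<1$ is at most $2/K$. So some $\theta$ gives $\int\dot\psi^2+\#\{t\in\Pi:\psi(t)<1\}\le CN/K$.

Put $n_B=\#(\Pi\cap B)+\int_B\rho^{-2}$. Each window has $s$-length in $[K,2K]$, which gives the lower bound for $n_B$. The two bounds on sums follow.

Let $\rho_B=\min_B\rho$. Since $|d\log\rho|\le ds$, we have $|B|\le2Ke^{2K}\rho_B$. Every $J_i$ meeting $B$ has length at least $\rho_B$. Hence $\#(\Pi\cap B)-1\le\mathfrak m(B)\le(|B|/\rho_B+2)/\rho_B$. Also $\int_B\rho^{-2}\le2K/\rho_B$. Thus $n_B|B|\le C_K$.
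\end{proof}

\begin{lemma}\label{hardy}
If $g\in H^1([0,T])$ vanishes on $\Pi^k$, then $\sum_{t\in\Pi,\ \kappa(t)\le M}g(t)^2\le4M\int_0^T\dot g^2dt$.
\end{lemma}

\begin{proof}
Consider one half of an observation interval of $Y^k$, and let $x$ be the distance from its end in $\Pi^k$. Let $n(x)$ count the points of this half with $\kappa\le M$ and distance at least $x$. The load of the nearest such point is at least $xn(x)$, so $xn(x)\le M$. The sum over this half is $\int2g\dot g\,n(x)\,dx\le2M\int|g/x|\,|\dot g|\,dx$. Apply the Cauchy--Schwarz and Hardy inequalities.
\end{proof}

Let $\bar\cJ(c)$, $\bar S_c$ and $\bar F_c$ be defined like $\cJ(c)$, $S_c$ and $F_c$, after adding both endpoints of $c$ to every $\Pi^k$. Then $\tilde F_c[w]\le F_c[w]\le\bar F_c[w]\le CK|w|^2$. Fisher information is additive over independent data and increases with the data. Therefore, for any bounded function $w$,
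\begin{equation}\label{mono}
\sum_{c\subset A}F_c[w]\le F_A[w]\le\sum_{|c\cap A|>0}\bar F_c[w].
\end{equation}
The next lemma says that poorly observed entries cost little as nuisance parameters.

\begin{lemma}\label{cell}
For every $\eta>0$ there is $C_\eta$, independent of $K$ and of the scheme, such that for constant $w,w'$,
\[
\bar F_c[w']\le F_c[w]+|w'|^2\Big\{\eta K+C_\eta\Big(1+\sum_{e:\,w_e\ne w'_e}s_{c,e}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
The set $\bar\cJ(c)\setminus\cJ(c)$ has at most $2d$ elements. So $\bar S_c[a]^{-1}-(S_c[a]^{-1}\oplus0)$ has bounded norm and rank at most $2d$. It follows that $\bar F_c[w']\le F_c[w']+C|w'|^2$.

Let $Q=S_c[a]^{-1}S_c[w']S_c[a]^{-1}$ and $\mathsf D=\operatorname{diag}(\log|I|)$. For constant $v$, the matrix $S_c[v]$ has at most $d^2K$ nonzero elements, each bounded by $|v|\exp(-\frac12|\log(|I|/|J|)|)$. Hence the commutator satisfies $|[\mathsf D,S_c[v]]|^2\le CK|v|^2$. By the Leibniz rule, $|[\mathsf D,Q]|^2\le CK|w'|^2$. So, for $R\ge1$, the squares of the elements of $Q$ with $|\log(|I|/|J|)|>R$ sum to at most $CK|w'|^2/R^2$.

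Fix $e=(k,l)$ with $k<l$. Consider the pairs $(k,I),(l,J)\in\cJ(c)$ with $|I\cap J|>0$, and put $\alpha=|I\cap J|/|I|$ and $\beta=|I\cap J|/|J|$. Then $2\sum\alpha\beta=s_{c,e}$. Suppose that $n_1$ intervals $I$ and $n_2$ intervals $J$ occur in these pairs. There are at most $n_1+n_2$ pairs. All but at most two of the intervals of each kind are covered by those of the other kind, so $\sum\alpha\ge n_1-2$ and $\sum\beta\ge n_2-2$. Therefore
\[
\sum\{\alpha\beta+(1-\alpha)(1-\beta)\}\le4+s_{c,e}.
\]
A pair with $|\log(|I|/|J|)|\le R$ contributes at least $e^{-R}/4$ to this sum. So there are at most $4e^R(4+s_{c,e})$ such pairs. For $k=l$, the support of $S_c[\one_e]$ has exactly $s_{c,e}$ elements.

Every element of $Q$ is bounded by $C|w'|$. The Cauchy--Schwarz inequality now gives, in both cases,
\[
F_c[w',\one_e]^2\le Cs_{c,e}|w'|^2\{K/R^2+e^R(1+s_{c,e})\}.
\]
With $v=w-w'$, (\ref{diag}) gives $F_c[w]\ge F_c[w']+\sum_e\{2v_eF_c[w',\one_e]+C^{-1}s_{c,e}v_e^2\}$. Minimize over the nonzero $v_e$ and take $R$ large.
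\end{proof}

\begin{lemma}\label{trunc}
Let $(\ell_e)_{e\in\cE}$ be linear forms of norm at most $\chi$ on a Euclidean space. For $E\subset\cE$, let $P_E$ be the orthogonal projection onto $(\bigcap_{e\in E}\ker\ell_e)^\perp$. Suppose that $|P_Ex|\le\chi\max_{e\in E}|\ell_ex|$ for all $E$ and $x$. For $\tau>0$ and $\alpha>1$ there is a map $\Phi$ such that $|\Phi|\le\chi\alpha\tau$, its Lipschitz constant is at most $1+2\chi^2\#\cE/\log\alpha$, and $\ell_e\Phi(x)=\ell_ex$ whenever $|\ell_ex|\le\tau$.
\end{lemma}

\begin{proof}
Put $E(x,s)=\{e:|\ell_ex|\le s\}$ and
\[
\Phi(x)=\frac1{\log\alpha}\int_\tau^{\alpha\tau}P_{E(x,s)}x\,\frac{ds}s .
\]
Only the Lipschitz bound needs proof. If $E(x,s)=E(y,s)$, the two projected vectors differ by at most $|x-y|$. The other values of $s$ form a set of measure at most $\chi\#\cE|x-y|$, and there the difference is at most $2\chi s$.
\end{proof}

\subsection{Comparison of variational problems and proof of Proposition \ref{subseq}}

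For $|u|=1$, define
\begin{equation}\label{dir}
\bar\cI_B(z,u)=\min_h\Big\{\sum_{c\subset B}\bar F_c[w_h(t_c)]+\int_B\dot h^\star a^{-1}\dot h\,dt\Big\},
\end{equation}
where $h\in\cH(B)$ vanishes at both ends of $B$ and satisfies $|h|\le R_j$. The constant $R_j$ is chosen below. By strict convexity the minimizer is unique. It is continuous in $z$ and linear between grid points. Using $h=0$, or the minimizer for another point, we find
\begin{equation}\label{lip}
u^\star\cI_B(z)u\le\bar\cI_B(z,u)\le C(\#(\Pi\cap B)+1),\qquad|\bar\cI_B(z,u)-\bar\cI_B(z',u)|\le C_jn_B|z-z'|.
\end{equation}

\begin{proposition}\label{gap}
For every $j$ one can choose $R_j$ and $K_j$, depending only on the model, with the following property. There are numbers $\epsilon_B\ge0$ with $\sum_B\epsilon_B\le N/j$ such that, for all $z$ and $|u|=1$,
\[
D_B(z,u):=\bar\cI_B(z,u)-u^\star\cI_B(z)u\le\epsilon_B+C1_{\{z\notin\cK_j\}}L(B,j).
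\]
\end{proposition}

\begin{proof}
Suppose first that $(B,z)$ is not usable. Then $\psi1_B$ vanishes on some $\Pi^k$. Lemma \ref{hardy} and (\ref{lip}) give $D_B\le C(L(B,j)+jq_B)$.

Now let $(B,z)$ be usable, and let $h,w_c$ be as in (\ref{neu}). Put $\ell_e=\px f_e(z)$, and give $\R^d$ the norm defined by $a^{-1}$. By (\ref{diag}) and (\ref{lip}),
\begin{equation}\label{energy}
\sum_{c\in\cC_B}\ \sum_{e\text{ active in }c}s_{c,e}|\ell_eh(t_c)|^2+\int_B|\dot h|^2dt\le Cn_B .
\end{equation}
Let $\epsilon\in(0,1)$. We claim that there is $R\ge1$, depending on $j$ and $\epsilon$ but not on $K$, such that for all large $K$ some $h_1\in\cH(B)$ with $|h_1|\le R$ satisfies
\begin{equation}\label{claim}
\sum_{c\in\cC_B}\bar F_c[w'_c]+\int_B\dot h_1^\star a^{-1}\dot h_1\,dt\le u^\star\cI_Bu+C\epsilon n_B+C1_{\{z\notin\cK_j\}}(L(B,j)+jq_B),
\end{equation}
where $w'_c=w_{h_1}(t_c)$.

\emph{The case $z\in\cK_j$.} The ranks are locally constant, so Lemma \ref{trunc} applies with one constant $\chi\ge1$ on all of $\cK_j$. Choose $\alpha$ so that the Lipschitz constant is at most $1+\epsilon$. Let $1=\tau_0<\dots<\tau_m$ be numbers to be chosen, where $m=\lceil(\chi\alpha/\epsilon)^2\rceil$. For some $i<m$, the terms of (\ref{energy}) with $\tau_i<|\ell_eh(t_c)|\le\tau_{i+1}$ sum to at most $Cn_B/m$. Call these pairs $(c,e)$ intermediate.

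Let $h_1=\Phi(h)$, with $\tau=\tau_i$. The coordinates are among the forms $\ell_e$, so $h_1\in\cH(B)$. Also $|w_c'|\le C\chi\alpha\tau_i$. Define $w''_c$ by replacing the intermediate entries of $w_c$ with those of $w'_c$. Each changes by at most $C\chi\alpha|\ell_eh(t_c)|$. Hence $\sum_cF_c[w''_c-w_c]\le C\epsilon^2n_B$, and so $\sum_cF_c[w''_c]\le\sum_cF_c[w_c]+C\epsilon n_B$.

The matrices $w'_c$ and $w''_c$ differ only in inactive entries and in entries with $|\ell_eh(t_c)|>\tau_{i+1}$. Lemma \ref{cell} and (\ref{energy}) give
\[
\sum_c\bar F_c[w'_c]\le\sum_cF_c[w''_c]+C(\chi\alpha\tau_i)^2\{\eta_i+C_{\eta_i}(K^{-1}+\tau_{i+1}^{-2})\}n_B
\]
for any $\eta_i>0$. For each $i$ in turn, choose $\eta_i$ small and then $\tau_{i+1}$ large in terms of $\tau_i$. Finally take $K$ large. The last term is then at most $\epsilon n_B$, which proves (\ref{claim}).

\emph{The case $z\notin\cK_j$.} Let $h_1$ be the radial projection of $h$ onto the ball of radius $R'=\sqrt{j/\epsilon}$. Then $h_1\in\cH(B)$ and $|\dot h_1|\le|\dot h|$. By convexity,
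\[
\tilde F_c[w'_c]\le F_c[w_c]+CK1_{\{|h(t_c)|>R'\}}.
\]
Apply Lemma \ref{hardy} to $\psi1_B\min(C|h^k|/R',1)$ for each $k$. It shows that $|h|\ge R'/2$ at no more than $C(L(B,j)+jq_B+\epsilon n_B)$ points of $\Pi\cap B$. By (\ref{energy}), $h$ oscillates by more than $1/2$ on at most $CKrn_B$ cells. Every cell but the last has $K-1$ points of $\Pi$ in its interior. So, when $K^2r\le\epsilon$,
\[
K\,\#\{c:|h(t_c)|>R'\}\le C(L(B,j)+jq_B+\epsilon n_B).
\]
Lemma \ref{cell}, applied to $w'_c$ and its completion, gives $\bar F_c[w'_c]\le\tilde F_c[w'_c]+\epsilon K$ for large $K$. This proves (\ref{claim}) again.

Take $R_j=CR$ and use $\psi h_1$ in (\ref{dir}). It vanishes at the cut points, and also at $0$ and $T$, where all coordinates are observed. Its derivative term is at most $1+\epsilon$ times that of $h_1$, plus $CR^2\epsilon^{-1}q_B$. There are at most $C(n_B/K^2+q_B/K)$ cells that were deleted or have $\psi(t_c)<1$, and each costs at most $CKR^2$. So the asserted inequality holds with
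\[
\epsilon_B=C\epsilon n_B+C(R^2/\epsilon+j)(q_B+n_B/K).
\]
Choose $\epsilon$ small and then $K$ large, and apply Lemma \ref{win}.
\end{proof}

If $\cD=\cO$, put $\cD_j=\cK_j$ and $\epsilon'_B=\epsilon_B$. If $\cD=\cZ$, put $\cD_j=\cZ$ and $\epsilon'_B=\epsilon_B+CL(B,j)$. In both cases $D_B\le\epsilon'_B$ on $\cD_j$, and $\limsup_nb_n^{-1}\sum_B\epsilon'_B\to0$ as $j\to\infty$.

Fix $j$, a point $z\in\cD_j$ and a continuity interval $A$. We claim that
\begin{equation}\label{sand}
\Big|u^\star\cI_n(A,z)u-\sum_{B\subset A}\bar\cI_B(z,u)\Big|\le\sum_{B\subset A}\epsilon'_B+o(b_n).
\end{equation}
For the lower bound on $\cI_n$, restrict a near-minimizer of (\ref{var}) to the windows, and use (\ref{mono}) and Proposition \ref{gap}. For the upper bound, concatenate the minimizers of (\ref{dir}) and use (\ref{mono}). In both cases $\int|\dot h|^2\le CN$. So $\sum_c\bar F_c[w_h-w_h(t_c)]\le CK^2rN$, and replacing $w_h$ by $w_h(t_c)$ costs $o(b_n)$. Windows that straddle an end of $A$ cost $o(b_n)$ by (\ref{lip}).

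\begin{proof}[Proof of Proposition \ref{subseq}]
1. Pass to a subsequence along which [A2] holds and the measures $b_n^{-1}\sum_B\epsilon'_B\delta_{t_B}$ and $b_n^{-1}\sum_Bn_B\delta_{t_B}$ converge for each $j$. Let $p_j$ and $p'_j$ be the $\nu$-densities of the absolutely continuous parts of their limits. Require also that $b_n^{-1}\cI_n(A,z)$ converges for $z$ in a countable dense subset of $\cD$ and for continuity intervals with endpoints in a countable dense set.

By (\ref{sand}) the limits are additive in $A$, and they are dominated by $C\nu$. So they have bounded densities $\gamma(\cdot,z)$. By (\ref{lip}) and (\ref{sand}), for $\nu$-almost every $s$ and all $z,z'\in\cD_j$ in the countable set,
\[
|\gamma(s,z)-\gamma(s,z')|\le Cp_j(s)+C_jp'_j(s)|z-z'|.
\]
Since $\int p_j\,d\nu\to0$, we have $\liminf_jp_j=0$ almost everywhere. Thus $\gamma(s,\cdot)$ extends continuously to $\cD$. The convergence extends to all $z$ by (\ref{lip}) and (\ref{sand}), and to all continuity intervals by monotonicity in $A$.

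2. Let $\Upsilon$ be the product of those minors of $(\px f_e)_e$ that do not vanish identically. Then $\{\Upsilon\ne0\}\subset\cO$. For $\sigma_*$ outside a closed null set, the analytic function $\Upsilon(\cdot,\cdot,\sigma_*)$ is not identically zero. Then $\Upsilon(t,\cdot,\sigma_*)$ has a null zero set for all but finitely many $t\in[0,T]$. Since $Y_t$ has a density for $t>0$, Fubini's theorem gives [R].
\end{proof}

\subsection{A representation of the score}

Let $\bar Z_c(\theta)$, $\theta=(x,\sigma)$, be the vector of normalized increments indexed by $\bar\cJ(c)$, for the diffusion with parameter $\sigma$ started from $x$ at time $t_c$. For a point $z$, let $\bar Z^0$ be the corresponding vector for $b(z)W$, let $\bar S=\bar S_c[a(z)]$, and put
\[
\xi^0_c(z;w,v)=\tfrac12\big\{\bar Z^{0\star}\bar S^{-1}\bar S_c[w]\bar S^{-1}\bar Z^0-\tr(\bar S^{-1}\bar S_c[w])\big\}-v^\star\bar S^{-1}\bar Z^0 .
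\]

\begin{lemma}\label{mall}
For $\theta'\in\R^{d+p}$ and $v\in\R^{\bar\cJ(c)}$ there is a centered functional $\xi_c(\theta;\theta',v)$ of the increments of $W$ on $c$, linear in $(\theta',v)$, such that
\[
E[\partial\Theta(\bar Z_c)(\partial_\theta\bar Z_c\,\theta'-v)]=E[\Theta(\bar Z_c)\,\xi_c]\qquad(\Theta\in C^1_b).
\]
With $z=(t_c,\theta)$, we have $\|\xi_c-\xi^0_c(z;\partial_\theta a(z)\theta',v)\|_2\le C_K|c|^{1/2}(|\theta'|+|v|)$.
\end{lemma}

\begin{proof}
We use the Malliavin derivative $D$, its adjoint $\delta$ and the norms $\|\cdot\|_{k,q}$, together with the standard moment bounds for stochastic flows \cite[Chapters 1 and 2]{nua}. Let $J_i$ be the grid intervals of $c$. Put $X_i=Y(J_i)/\sqrt{|J_i|}$ and $\mathsf w_i=W(J_i)/\sqrt{|J_i|}$. Then $\bar Z_c=OX$ for a nonrandom matrix $O$ with orthonormal rows. With $b=b(z)$, Burkholder's inequality gives, for every fixed $q$,
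\begin{equation}\label{sob}
\|X_i-b\mathsf w_i\|_{2,q}+\|\partial_\theta X_i-\partial_\theta b\,\mathsf w_i\|_{1,q}\le C|c|^{1/2}.
\end{equation}

The derivatives $DX_1,\dots,DX_{i-1}$ vanish on $J_i$. So the determinant of the Malliavin matrix of $X$ is at least $\prod_i\det\int_{J_i}D_sX_i(D_sX_i)^\star ds$. The $i$th integral is the average over $J_i$ of $\mathsf J_sa\mathsf J_s^\star$, where $\mathsf J_s$ is the derivative of the flow from $s$ to the end of $J_i$. Its inverse therefore has bounded moments. Hence the inverse of the Malliavin matrix of $X$ has $L^q$ norm at most $C_K$. The same holds for the Malliavin matrix $\mathsf M$ of $OX$, whose least eigenvalue is no smaller.

Put $\mathsf B=O(\mathrm{Id}\otimes b)$, $\mathsf B'=O(\mathrm{Id}\otimes\partial_\theta b\,\theta')$ and $\mathsf B^+=\mathsf B^\star\bar S^{-1}$, and let
\[
\mathsf A=\mathsf B^+\mathsf B'-(\mathrm{Id}-\mathsf B^+\mathsf B)(\mathsf B^+\mathsf B')^\star .
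\]
Then $\mathsf{BA}=\mathsf B'$ and $\mathsf A+\mathsf A^\star=\mathsf B^+\bar S_c[\partial_\theta a\,\theta']\mathsf B^{+\star}$. Let $\mathsf u^0$ equal $(\mathsf{Aw}-\mathsf B^+v)_i/\sqrt{|J_i|}$ on $J_i$. It follows that $\delta(\mathsf u^0)=\xi^0_c$ and $D_{\mathsf u^0}\bar Z^0=\mathsf B'\mathsf w-v$. Define
\[
\mathsf u=\mathsf u^0+(D\bar Z_c)^\star\mathsf M^{-1}\big(\partial_\theta\bar Z_c\,\theta'-v-D_{\mathsf u^0}\bar Z_c\big),\qquad\xi_c=\delta(\mathsf u).
\]
Since $D_{\mathsf u}\bar Z_c=\partial_\theta\bar Z_c\,\theta'-v$, duality gives the identity. By (\ref{sob}), $\|\mathsf u-\mathsf u^0\|_{1,2}\le C_K|c|^{1/2}(|\theta'|+|v|)$. The continuity of $\delta$ gives the estimate.
\end{proof}

Fix a nonrandom $\sigma_0$, and let $\sigma$ be the true parameter. For each basis vector $u$ of $\R^p$, let $\bar h$ be the concatenation of the minimizers of (\ref{dir}) at $z=z_B$. On $B$ it is a function of the data observed up to time $t_B$. Let $v_c$ be its vector of normalized increments indexed by $\bar\cJ(c)$. Define vectors $\Xi_n$ and $\Xi_B^0$ by
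\[
u^\star\Xi_n=\sum_c\xi_c\big((Y_{t_c},\sigma);(\bar h(t_c),u),v_c\big),\qquad u^\star\Xi^0_B=\sum_{c\subset B}\xi^0_c\big(z_B;w_{\bar h}(t_c),v_c\big),
\]
and put $\Xi_n^0=\sum_B\Xi_B^0$.

\begin{lemma}\label{score}
For every bounded Borel function $\Theta$ of the data and every small $u\in\R^p$,
\[
E_{\sigma+u}\Theta-E_\sigma\Theta=\int_0^1E_{\sigma+su}[\Theta\,u^\star\Xi_n]\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Theta\in C_b^1$. First take a nonrandom $h\in\cH([0,T])$ in place of $\bar h$, linear between grid points. Under the parameter $\sigma+su$, the path $Y-sh$ produces the same data as $Y$. Given its past and its value $x$ at $t_c$, its increments in $c$ have the law of $\bar Z_c(x+sh(t_c),\sigma+su)-sv_c$. Each of these finitely many kernels preserves $C^1_b$ jointly in $s$ and the past. Differentiating their product at $s=0$ and using Lemma \ref{mall}, we get
\[
\ps E_\sigma\Theta\cdot u=E_\sigma\Big[\Theta\sum_c\xi_c\big((Y_{t_c},\sigma);(h(t_c),u),v_c\big)\Big].
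\]
Taking $u=0$ shows that the part of the sum that is linear in $h$ has zero conditional expectation given the data. As $h$ ranges over a finite-dimensional space, this remains true when $h$ is a bounded function of the data. So we may take $h=\bar h$. Integrate in the parameter and apply the monotone class theorem.
\end{proof}

\subsection{Expansion of the quasi-score function}

Put $\omega=r^{1/5}$. We take $\bar C_j$ to dominate the constants $C_j$ that occur in the proofs.

\begin{lemma}\label{exp}
Assume {\rm[A1]}, {\rm[A2]} and {\rm[R]}, and let $j_n$ be admissible. Let $\sigma_0=\sigma_{0,n}$ and $\sigma=\sigma_n$ be nonrandom sequences tending to $\sigma_*$, with $|\sigma-\sigma_0|\le\omega$. When $\sigma$ is the true parameter,
\begin{gather}
E|\Xi^0_n|^2=O(b_n),\qquad E|\Xi_n-\Xi^0_n|^2=o(b_n),\qquad U_n(\sigma_0,\sigma)=\Xi_n+o_p(b_n^{1/2}),\label{e1}\\
\sup_{|\sigma'-\sigma_0|\le\omega}\big|b_n^{-1}\partial_{\sigma'}U_n(\sigma_0,\sigma')+\Gamma_n(\sigma_0)\big|\to^p0 .\label{e2}
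\end{gather}
\end{lemma}

\begin{proof}
Fix a basis vector $u$, and let $\mathsf z(t)=(t,Y_t,\sigma)$. In each fixed $L^q$, the variable $\sup_{t\in B}|\mathsf z(t)-z_B|$ has norm at most $C_j\omega$.

\emph{Step 1: the gaps.} We show that
\begin{equation}\label{gaps}
\sum_BD_B(z_B,u)=o_p(b_n).
\end{equation}
The windows with $z_B\in\cD_{j_n}$ contribute $o(b_n)$ by Proposition \ref{gap}. The points $z_B$ approach the path $(t,Y_t,\sigma_*)$ of the diffusion with parameter $\sigma_*$, uniformly in probability. By (\ref{lip}) and [A2], for every fixed $i$ the other windows contribute at most
\[
Cb_n\big(\nu\{t:(t,Y_t,\sigma_*)\notin\operatorname{int}\cD_i\}+o_p(1)\big).
\]
Let $i\to\infty$ and use [R].

\emph{Step 2: the Gaussian terms.} In this step all moments are conditional on $\cF_{t_B}$. For usable windows put
\[
u^\star U^0_B=\sum_{c\in\cC_B}\{Z_c^{0\star}Q_cZ^0_c-\tr(Q_cS_c[a])\}+\int_B\varphi^\star dY^0,
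\]
and put $U_B^0=0$ otherwise. Its variance is $u^\star\cI_Bu$.

The variable $v_c^\star\bar S^{-1}\bar Z^0$ is the projection of $\int_c\dot{\bar h}^\star a^{-1}dY^0$ onto the span of $\bar Z^0$. Hence the variance of $u^\star\Xi^0_B$ is at most $\bar\cI_B\le Cn_B$. Both $\int_c\varphi^\star dY^0$ and $Y^0(c)$ lie in that span. Therefore
\[
\operatorname{Cov}(u^\star U^0_B,u^\star\Xi^0_B)=\sum_{c,e}m_{c,e}\,w_{\bar h}(t_c)_e-\int_B\varphi^\star d\bar h=u^\star\cI_Bu
\]
by (\ref{EL}) and (\ref{bal}), and $\operatorname{Cov}(u^\star\Xi^0_B,Y^0(B))=-\bar h(B)=0$. Since $\operatorname{Cov}(u^\star U^0_B,Y^0(B))=a\int_B\varphi\,dt$, we obtain
\begin{equation}\label{pyth}
\operatorname{Var}\big(u^\star(U^0_B-\Xi^0_B)\big)\le D_B,\qquad\Big|\int_B\varphi\,dt\Big|\le C(|B|D_B)^{1/2}.
\end{equation}
By (\ref{gaps}) and Lenglart's inequality, $\sum_BU^0_B=\Xi^0_n+o_p(b_n^{1/2})$. By (\ref{gaps}) and the Cauchy--Schwarz inequality, $\sum_B|\int_B\varphi\,dt|=o_p(b_n^{1/2})$.

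The cell terms of $\Xi_n-\Xi^0_n$ are martingale differences, and $\sum_{c\subset B}|v_c|^2\le Cn_B$. So Lemma \ref{mall} gives $E|\Xi_n-\Xi^0_n|^2\le C_j\omega^2N$. This proves the first two statements in (\ref{e1}).

\emph{Step 3: bounds on the weights.} By (\ref{energy}) and Lemma \ref{win}, the minimizer $h$ of (\ref{neu}) oscillates by at most $C_j$ on $B$. Each entry $e\in\cE_B$ is active in at least $n_B/K^2$ cells of $\cC_B$. So $|\ell_eh|\le CK$ somewhere in $B$, and hence $|\ell_eh|\le C_j$ throughout $B$. It follows that $F_c[w_c]\le C_j$. Using (\ref{bal}) for the coordinates, we get
\[
|Q_c|+|m_{c,e}|\le C_j,\qquad|m_e|\le C_jn_B,\qquad\int_B|\varphi|^2dt\le Cn_B .
\]

\emph{Step 4: expansion of $V_B$.} Consider variables measurable at the end of $B$. Call such a variable \emph{negligible} if it is the sum of two terms, one centered given $\cF_{t_B}$ with $L^2$ norm at most $C_j\omega\sqrt{n_B}$, and one with $L^1$ norm at most $C_j\omega$. The sum over $B$ of negligible variables has $L^1$ norm at most $C_j\omega\sqrt N=o(b_n^{1/2})$.

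It\^o's formula gives
\begin{equation}\label{ito1}
E[Z_cZ_c^\star\mid\cF_{t_c}]=S_c[a(\mathsf z(t_c))]+O(C_j|c|),\qquad\|Z_c-Z^0_c\|_q\le C_j\omega .
\end{equation}
It also shows that, for $t\in B$,
\begin{equation}\label{ito2}
a_e(\mathsf z(t))-a_e(\mathsf z(t_B))-\px a_e(z_B)(Y_t-Y_{t_B})-(t-t_B)\mathcal La_e(z_B)
\end{equation}
is the sum of a stochastic integral with $L^q$ norm at most $C_j\omega|B|^{1/2}$ and a term with $L^q$ norm at most $C_j\omega|B|$. Apply (\ref{EL}) with $g=Y-Y_{t_B}$, and recall that $n_B|B|\le C_j$. Up to a negligible variable,
\begin{equation}\label{V}
V_B=\sum_{e\in\cE_B}m_ef_e(\mathsf z(t_B))+u^\star U^0_B+\int_B\varphi^\star\mu(z_B)\,dt+\sum_{c,e}m_{c,e}(t_c-t_B)\mathcal La_e(z_B).
\end{equation}

\emph{Step 5: expansion of $\Psi_B$.} Let $y=f_{\cE'}(\mathsf z(t_B))$. Each average in $\hat y$ has at least $n_B/K^2$ terms. So (\ref{ito1}), (\ref{ito2}) and Burkholder's inequality give
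\[
|E[\hat y-y\mid\cF_{t_B}]|\le C_j|B|,\qquad\|\zeta\|_q\le C_jn_B^{-1/2},\qquad\|\hat y-y-\zeta\|_q\le C_j\omega n_B^{-1/2}.
\]
Expand $\Psi_B(\hat y,\sigma)$ around $y$. By (\ref{crit}), the $\cF_{t_B}$-measurable vector $\partial_y\Psi_B(y,\sigma)$ has $L^q$ norm at most $C_j\omega n_B$. So the linear term is negligible. The cubic remainder has $L^1$ norm at most $C_jn_B^{-1/2}\le C_j\omega$.

The quadratic term differs from $\frac12\zeta^\star\partial_y^2\Psi_B(y_B,\sigma_0)\zeta$ by at most $C_j\omega$ in $L^1$. The latter has $L^2$ norm at most $C_j\le C_j\omega\sqrt{n_B}$, so it differs negligibly from its conditional mean. Thus, up to a negligible variable,
\[
\Psi_B(\hat y,\sigma)=\Psi_B(y,\sigma)+\tfrac12\tr(\partial_y^2\Psi_B(y_B,\sigma_0)\Sigma_B).
\]
By the H\"older continuity of $Y$, the event $\{\max_B|Y_{t_B}-\check Y_{t_B}|\le\omega\}$ has probability tending to one. On this event, (\ref{chart}) gives $\Psi_B(y,\sigma)=\sum_em_ef_e(\mathsf z(t_B))$ for all usable $B$. Together with (\ref{V}) and Step 2, this proves the last statement in (\ref{e1}).

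Finally, (\ref{crit}) gives $|\partial_{\sigma'}U_B(\sigma')+\cI_B(z_B)|\le C_jn_B(|\hat y-y_B|+|\sigma'-\sigma_0|)$. Since $E|\hat y-y_B|\le C_j\omega$, (\ref{e2}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the likelihood ratio.} Let $\sigma_0=\sigma_*+O(r^{1/4})$ be nonrandom. In this step write $\Delta_n=b_n^{-1/2}U_n(\sigma_0,\sigma_*)$ and $\Gamma_n=\Gamma_n(\sigma_0)$. The matrix $\Gamma_n$ is bounded by (\ref{lip}). Let $\sigma_s=\sigma_*+sb_n^{-1/2}u$ for $s\in[0,1]$. As $b_n^{-1/2}=O(r^{1/2})$, Lemma \ref{exp} applies and shows that, under $\sigma_s$,
\[
\varrho_s:=b_n^{-1/2}u^\star\Xi_n-u^\star\Delta_n+s\,u^\star\Gamma_nu\to^p0 .
\]
For $R>0$ and a function $\Theta$ of the data with $|\Theta|\le1$, put
\[
\Theta_s=\Theta\,1_{\{|\Delta_n|\le R\}}\exp(-s\,u^\star\Delta_n+s^2u^\star\Gamma_nu/2).
\]
Lemma \ref{score} and the product rule give
\[
E_{\sigma_1}\Theta_1-E_{\sigma_*}\Theta\,1_{\{|\Delta_n|\le R\}}=\int_0^1E_{\sigma_s}[\Theta_s\varrho_s]\,ds .
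\]
The variables $\varrho_s1_{\{|\Delta_n|\le R\}}$ are bounded in $L^2$, uniformly in $s$ and $n$. So the right side tends to zero uniformly in $\Theta$. Since $\Delta_n$ is tight under $\sigma_*$ by (\ref{e1}), we obtain (\ref{laq}).

The left side of (\ref{laq}) depends on neither $\sigma_0$ nor the levels. Hence, up to $o_p(1)$, the same is true of $(\Delta_n,\Gamma_n)$. To find their limits, we may therefore take $\sigma_0=\sigma_*$ and let $j_n$ increase as slowly as we wish.

\emph{Step 2: the limit of $\Gamma_n$.} Fix $j$ and a path. Divide $[0,T]$ into continuity intervals $A_i$ with left endpoints $t_i$, and put $z_i=(t_i,Y_{t_i},\sigma_*)$. If $z_i\in\cD_j$, then (\ref{lip}) and (\ref{sand}) give
\[
\Big|\sum_{B\subset A_i}\bar\cI_B(z_B,u)-u^\star\cI_n(A_i,z_i)u\Big|\le\sum_{B\subset A_i}(\epsilon'_B+C_jn_B|z_B-z_i|)+o(b_n).
\]
Each of the other intervals contributes at most $Cb_n\nu(A_i)+o(b_n)$. Replace $\bar\cI_B$ by $u^\star\cI_Bu$, bounding $\sum_BD_B$ as in the proof of (\ref{gaps}). Let $n\to\infty$ using [A3], and then let $\max_i|A_i|\to0$ using dominated convergence. We find
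\[
\limsup_n|\Gamma_n-\Gamma|\le C\limsup_nb_n^{-1}\sum_B\epsilon'_B+C\nu\{t:(t,Y_t,\sigma_*)\notin\operatorname{int}\cD_j\}.
\]
By [R], the right side tends to zero almost surely as $j\to\infty$. A diagonal argument gives an admissible sequence for which $\Gamma_n\to^p\Gamma$.

\emph{Step 3: stable convergence.} Fix $u\in\R^p$. The variable $b_n^{-1/2}u^\star\Xi^0_n$ is the terminal value of a martingale $M^n=b_n^{-1/2}\int(g_1+g_2)^\star dW$. Here $g_1$ comes from the linear terms of $\xi_c^0$, and $g_2$ from the quadratic terms.

The centered brackets of the cells are martingale differences. Before normalization their variances sum to at most $C_jN$. By (\ref{gaps}), (\ref{pyth}) and Step 2, it follows that $\langle M^n\rangle_T\to^pu^\star\Gamma u$.

We have $\int_Bg_1dt=0$ because $\bar h(B)=0$. The integrals $\int_cg_2\,dt$ are martingale differences with variances at most $C_j|c|$. Within a window, $\langle M^n,W\rangle$ varies by at most $C(\langle M^n\rangle_T|B|)^{1/2}$. Therefore $\sup_t|\langle M^n,W\rangle_t|\to^p0$.

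Since $\Gamma$ is bounded, we may stop $M^n$ so that its bracket is uniformly bounded. For $s\in\R$, the densities $\mathsf Z_n=\exp(sM^n_T-s^2\langle M^n\rangle_T/2)$ are then bounded in every $L^q$. By Girsanov's theorem, $W-s\langle M^n,W\rangle$ is a Wiener process independent of $Y_0$ under $\mathsf Z_nP$. Hence $E[\mathsf Z_n\Theta(Y_0,W)]\to E[\Theta(Y_0,W)]$ for bounded Lipschitz $\Theta$. As $\mathsf Z_n$ is a function of $(Y_0,W)$, it tends to $1$ weakly in $L^2$. So, for every bounded random variable $\Theta$,
\[
E[\Theta e^{sM^n_T}]\to E[\Theta e^{s^2u^\star\Gamma u/2}].
\]
With (\ref{e1}), this proves part 1.

\emph{Step 4: the estimator.} Let $\mathcal Y(\sigma)=\sup_t|\int_0^t\{a(s,Y_s,\sigma)-a(s,Y_s,\sigma_*)\}ds|$. Taking $h=0$ in (\ref{var}) gives $u^\star\gamma(s,z)u\le C|\ps a(z)u|^2$ for $\nu$-almost every $s$. So positivity of $\Gamma$ implies that $\ps a(t,Y_t,\sigma_*)u$ is not identically zero for any $u\ne0$. By [H] and compactness, $\inf_{\sigma\in\bar\Lambda\setminus\{\sigma_*\}}\mathcal Y(\sigma)/|\sigma-\sigma_*|>0$ almost surely.

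Since $\|\check Y_t-Y_t\|_4\le Cr^{1/2}$, the criterion (\ref{pilot}) differs from $\mathcal Y(\sigma)$ by $O_p(l_n^{-1/2}+(l_nr)^{1/2})=O_p(r^{1/4})$, uniformly in $\sigma$. Hence $\check\sigma_n=\sigma_*+O_p(r^{1/4})$.

We now use Le Cam's discretization argument. With probability arbitrarily close to one, $\check\sigma_n$ is one of a bounded number of nonrandom points $\sigma_*+O(r^{1/4})$. So Step 1 and (\ref{e2}) hold with $\sigma_0=\check\sigma_n$. They give $\Gamma_n(\check\sigma_n)\to^p\Gamma$ and, uniformly over $|\sigma-\check\sigma_n|\le\omega$,
\[
b_n^{-1/2}U_n(\check\sigma_n,\sigma)=\Delta_n+o_p(1)-(\Gamma+o_p(1))\,b_n^{1/2}(\sigma-\sigma_*).
\]
The point $\sigma_*+b_n^{-1/2}\Gamma^{-1}\Delta_n$ lies in this ball with probability tending to one, and the right side is $o_p(1)$ there. So it is also $o_p(1)$ at the minimizer $\hat\sigma_n$. This proves part 2. \qed

\subsection{Proof of Theorem \ref{iff}}

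1. Condition [L0] implies [L1], so we take $\cD=\cZ$. Fix $j$, $z$ and $|u|=1$, and let $h$ be the concatenation of the minimizers of (\ref{dir}). It vanishes at the cut points. By Lemma \ref{hardy}, for every $M>0$,
\[
\sum_c|h(t_c)|^2\le R_j^2L_n(M)+CMN .
\]
So this sum is $o(b_n)$. By (\ref{mono}),
\[
\sum_{B\subset A}\bar\cI_B(z,u)\ge\sum_{B\subset A}\sum_{c\subset B}\bar F_c[\ps a\,u]-o(b_n)\ge u^\star\cI^0_n(A,z)u-o(b_n).
\]
Apply (\ref{sand}) and let $j\to\infty$. The reverse inequality $\cI_n\le\cI_n^0$ is immediate from (\ref{var}).

2. In this model $\cO=\cZ$, so [R] holds. Also $\cI^0_n(A,z)=\#\cJ(A)/2$, which gives $\Gamma^0=\nu([0,T])/2$. There are $k$, $\eta>0$ and a subsequence along which at least $\eta b_n$ points of $\Pi$ have $\kappa_k>\eta$.

Consider an observation interval $I$ of $Y^k$ that contains such points. Let $d_I$ be the least value of $d_k$ among them, and let $n_I=\#\{t\in\Pi\cap I:d_k(t)\ge d_I\}$. Then $n_Id_I>\eta$ and $\sum_In_I\ge\eta b_n$. In particular, $n_I>\eta/r\to\infty$. So $\{t\in I:d_k(t)\ge d_I\}$ contains at least $n_I-d\ge n_I/2$ observation intervals.

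In (\ref{var}), take $u=1$ and
\[
h^k(t)=-\theta\,(1+(x^k)^2)\min(1,d_k(t)/d_I)
\]
on each such $I\subset A$, with $0<\theta<1$. Let $h^k$ vanish elsewhere, and let the other components be zero. The term $F_A[w_h]$ is half the sum, over $\cJ(A)$, of the squared averages of $1+h^k/(1+(x^k)^2)$. So each $I$ lowers it by at least $\theta n_I/4$. The derivative term increases by at most $C(z)\theta^2/d_I\le C(z)\theta^2n_I/\eta$, where $C(z)$ is continuous. Choosing $\theta$ small, we get
\[
\cI_n(A,z)\le\cI_n^0(A,z)-c(z)\sum_{I\subset A}n_I
\]
for a continuous function $c>0$.

Pass to a further subsequence along which [A3] holds and $b_n^{-1}\sum_In_I\delta_{\min I}$ converges to a measure $\nu'$. Then $0\ne\nu'\le\nu$, and
\[
\Gamma\le\Gamma^0-\int_0^Tc(t,Y_t,\sigma_*)\,\nu'(dt)<\Gamma^0 .
\]
\qed

\end{document}
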